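\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Harmonic analysis operators for the Dunkl harmonic oscillator]
{On harmonic analysis operators for the Dunkl harmonic oscillator: arbitrary reflection groups, negative multiplicities and non-invariant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

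\begin{abstract}
We consider the heat maximal operator, Riesz transforms, $g$-functions and Lusin area integrals of all orders, and multipliers of Laplace and Laplace--Stieltjes type for the Dunkl harmonic oscillator. The finite reflection group is arbitrary. The multiplicity function may be negative, the only requirement being that the Dunkl measure is locally finite. For $1\le p<\infty$ we determine exactly the $A_p$ weights for which all these operators are bounded on weighted $L^p$ (of weak type, if $p=1$). The resulting class is in general strictly between the reflection invariant $A_p$ weights and all of $A_p$. We also determine the corresponding class for the maximal operator alone. The main tool is a heat kernel estimate proved without positivity of the intertwining operator.
\end{abstract}

\keywords{Dunkl harmonic oscillator; negative multiplicity function; heat kernel; Muckenhoupt weight; maximal operator; Riesz transform; square function; spectral multiplier}
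\subjclass[2020]{42B20, 42B25, 42B15, 42C10, 33C52}
\maketitle

\section{Introduction}

Nowak, Stempak and Szarek \cite[Theorem~3.1]{NSS} proved weighted $L^p$ and weak type $(1,1)$ bounds for five families of operators attached to the Dunkl harmonic oscillator. Their theorem allows negative multiplicities, but it has two restrictions: the reflection group is $\mathbb Z_2^d$, and the $A_p$ weight is invariant under this group. They present their work as a step towards general reflection groups, possibly with negative multiplicities.

We remove both restrictions. Theorem~\ref{thm:main} holds for every finite reflection group and every real multiplicity function $k$ for which the Dunkl measure is locally finite. It says that an $A_p$ weight $W$ has the mapping properties stated in \cite{NSS} \emph{if and only if}
\[
W\big(B(\sigma_\al x,r)\big)\le C\Big(1+\frac{|\langle\al,x\rangle|}{r}\Big)^{p}\,W\big(B(x,r)\big),\qquad 0<r\le\frac1{1+|x|},
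\]
for all roots $\al$ with $k_\al\neq0$. Theorem~\ref{thm:max} says that for the heat maximal operator alone the exact condition is the same, with exponent $2p$ in place of $p$.

Real variable theory for general groups has advanced considerably since \cite{NSS}. Anker, Dziuba\'nski and Hejna \cite{ADH} proved Gaussian bounds for the Dunkl heat kernel in the distance between orbits. Dziuba\'nski and Hejna \cite{DH} refined them to two-sided bounds involving chains of reflections. Uniform bounds for the Dunkl kernel were recently obtained by Langen \cite{La} and by Chang, Li, Wen and Wu \cite{CLWW}. This theory concerns non-negative multiplicities, and the heat kernel bounds rest on the positivity of Dunkl's intertwining operator. If $k$ takes a negative value, then the heat kernel changes sign, and neither that tool nor the theory of Markov semigroups is available. We know of no earlier $L^p$ bounds for the operators studied here with negative multiplicities and a group other than a power of $\mathbb Z_2$. For the latter groups see also Castro and Szarek \cite{CaSz}. To our knowledge, the characterization of the weights is new even for $\mathbb Z_2^d$ and $k\ge0$.

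Our strategy is as follows. One positivity property survives for negative $k$, namely that of Dunkl's bilinear form on polynomials; see Dunkl \cite{D2} and Etingof and Stoica \cite[Section~4.5]{ES}. We show that it determines the size of the heat kernel on the diagonal away from the reflecting hyperplanes. A H\"older estimate, valid for all real $k$, then carries the upper bound to the hyperplanes. To leave the diagonal we use the differential system for the Dunkl kernel that goes back to de Jeu \cite{dJ} and to R\"osler and de Jeu \cite{RdJ}. We iterate it along chains of reflections, an idea taken from \cite{DH}. Finally, we split each singular operator into a Calder\'on--Zygmund operator for the Euclidean distance and a remainder that behaves like a fractional integral between reflected balls. The remainder is treated by the good-$\lambda$ method of Muckenhoupt and Wheeden \cite{MW}, in a dyadic form familiar from two-weight theory; compare P\'erez \cite{Pe}.

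Section~\ref{sec:prel} describes the setting. In Section~\ref{sec:main} we state the main theorems, compare them with earlier work, and derive them from the kernel estimates in Theorem~\ref{thm:ker}. These estimates are proved in Section~\ref{sec:ker}. The appendix verifies, in our range of multiplicities, the basic facts about the measure and the oscillator.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Let $R\subset\R^d$ be a reduced root system with $|\al|^2=2$ for $\al\in R$, and let $R_+$ be a positive subsystem. We write $\al(x)=\langle\al,x\rangle$ and $\sigma_\al x=x-\al(x)\al$. The group generated by the $\sigma_\al$ is $G$, and $k\colon R\to\R$ is $G$-invariant. Roots with $k_\al=0$ enter none of the operators, so we discard them and assume that \emph{$k_\al\ne0$ for all $\al\in R$}. The case $R=\varnothing$ is allowed. Sums and products over $\al$ run over $R_+$. Put
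\[
w(x)=\prod_\al|\al(x)|^{2k_\al},\qquad d\mu=w\,dx,\qquad \gamma=\sum_\al k_\al,\qquad N=d+2\gamma .
\]
We call $k$ \emph{admissible} if $w$ is locally integrable, and we assume this throughout. Then $N>0$. For $G=\mathbb Z_2^d$ admissibility means that all $k_\al>-1/2$, which is the range in \cite{NSS}. For irreducible $G$ and constant $k$ it means $k>-1/h$, where $h$ is the Coxeter number; see \cite[Section~4.5]{ES}. Further, let
\begin{gather*}
V(x,r)=\mu(B(x,r)),\qquad v(x)=\prod_\al(1+|\al(x)|)^{2k_\al},\qquad \rho(x,y)=\min_{g\in G}|gx-y|,\\
\delta(x)=\min_\al|\al(x)|,\qquad \tau(x)=\min\{\delta(x),(1+|x|)^{-1}\}.
\end{gather*}
Balls are Euclidean, $\av fS$ is the $\mu$-average of $|f|$ over $S$, and $Mf(x)=\sup_{B\ni x}\av fB$. A number is \emph{dyadic} if it belongs to $2^{\mathbb Z}$. The constants in $\lesssim$ and $\simeq$ may depend on $d,R,k,p$, the weight and the operator. The constant $c>0$ may decrease from one occurrence to the next.

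\subsection{The measure and the weights}
The following lemma is proved in the appendix.

\begin{Lemma}\label{lem:vol}
We have $V(x,r)\simeq r^d\prod_\al(r+|\al(x)|)^{2k_\al}$. In particular, $\mu$ is doubling. There is $\vartheta>0$ such that $V(x,s)\gtrsim(s/r)^\vartheta V(x,r)$ for $r\le s$ and, if $d\ge2$,
\begin{equation}\label{superlin}
V(x,s)\gtrsim(s/r)^{1+\vartheta}V(x,r),\qquad r\le s\le2|x| .
\end{equation}
\end{Lemma}

Let $A_p$, $1\le p<\infty$, be the Muckenhoupt class of $(\R^d,\mu,|\cdot|)$. Write $W(S)=\int_SW\,d\mu$ and $L^p(W)=L^p(Wd\mu)$. An operator is called \emph{$(p,W)$-bounded} if it is bounded on $L^p(W)$ when $p>1$, and from $L^1(W)$ to $L^{1,\infty}(W)$ when $p=1$. For linear operators given on $L^2(\mu)$ this refers to the extension from $L^2(\mu)\cap L^p(W)$.

We use the following standard facts about $W\in A_p$; see \cite[Chapter~I]{ST}. The operator $M$ is $(p,W)$-bounded. For a subset $S$ of a ball or cube $Q$,
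\begin{equation}\label{Ainf}
\big(\mu(S)/\mu(Q)\big)^p\lesssim W(S)/W(Q)\lesssim\big(\mu(S)/\mu(Q)\big)^{c}.
\end{equation}
In particular $Wd\mu$ is doubling.

For $q\ge0$ we denote by $A_p[q]$ the class of all $W\in A_p$ such that
\begin{equation}\label{cond}
W(B(\sigma_\al x,r))\lesssim\big(1+|\al(x)|/r\big)^q\,W(B(x,r)),\qquad \al\in R,\quad r(1+|x|)\le1 .
\end{equation}
These classes increase with $q$, and $G$-invariant $A_p$ weights belong to $A_p[0]$.

\subsection{The Dunkl harmonic oscillator}
The Dunkl operators are
\[
T_\xi f(x)=\partial_\xi f(x)+\sum_\al k_\al\al(\xi)\frac{f(x)-f(\sigma_\al x)}{\al(x)} .
\]
We write $T_i=T_{e_i}$, $Tf=(T_1f,\dots,T_df)$ and $\Delta_k=\sum_iT_i^2$. The following algebraic facts hold for every $k$; see \cite{D1,R2}. The $T_\xi$ commute and are $G$-equivariant. They obey the product rule when one factor is $G$-invariant. Moreover,
\begin{equation}\label{alg}
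[T_i,x_j]=\delta_{ij}+\sum_\al k_\al\al_i\al_j\sigma_\al,\quad [\Delta_k,x_i]=2T_i,\quad
\sum_ix_iT_i=\sum_ix_i\partial_i+\sum_\al k_\al(1-\sigma_\al).
\end{equation}
The oscillator and its first order derivatives are
\[
L=-\Delta_k+|x|^2=\frac12\sum_i(D_iD_i^*+D_i^*D_i),\qquad D_i=T_i+x_i,\quad D_i^*=-T_i+x_i .
\]
A \emph{derivative of order $n\ge0$} is any composition $\DD$ of $n$ of the operators $D_i,D_i^*$.

Let $\Pi_j$ be the space of real homogeneous polynomials of degree $j$. Put $h_0=e^{-|x|^2/2}$, and let $\mathcal V_j$ be the complex span of $\{P(D^*)h_0:P\in\Pi_j\}$. The next statement is classical for $k\ge0$, see \cite{D2,R1}, and the positivity in (b) is in \cite{ES}. A proof is given in the appendix.

\begin{Proposition}\label{pro:basic}
\emph{(a)} The space $L^2(\mu)$ is the orthogonal sum of the $\mathcal V_j$, and $L=2j+N$ on $\mathcal V_j$. This defines $L$ as a self-adjoint operator. If $\DD$ has order $n$, then $\DD L^{-n/2}$ is bounded on $L^2(\mu)$.

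\emph{(b)} There is a $G$-invariant inner product $(\cdot,\cdot)$ on real polynomials such that $(1,1)=1$, the $\Pi_j$ are orthogonal, and $T_i$ is adjoint to multiplication by $x_i$. Let $E_j$ be the reproducing kernel of $\Pi_j$. Then $E=\sum_jE_j$ is entire and symmetric, $E(gx,gy)=E(x,y)$, $E(sx,y)=E(x,sy)$, and
\[
T_iE_j(\cdot,y)=y_iE_{j-1}(\cdot,y),\qquad |E(x,y)|\lesssim(1+|x||y|)^Ce^{|x||y|}.
\]

\emph{(c)} Put $H(x,y)=e^{-(|x|^2+|y|^2)/2}E(x,y)$ and $c_k=\int h_0\,d\mu$. The kernel of $e^{-tL}$ with respect to $\mu$ is the Schwartz function
\begin{equation}\label{mehler}
K_t(x,y)=c_k^{-1}s^{-N/2}e^{-\frac12(|x|^2+|y|^2)\tanh t}\,H\Big(\frac x{\sqrt s},\frac y{\sqrt s}\Big),\qquad s=\sinh2t .
\end{equation}
We have $D_ie^{-tL}=e^{-2t}e^{-tL}D_i$ and $D_i^*e^{-tL}=e^{2t}e^{-tL}D_i^*$ on Schwartz functions, and
\begin{equation}\label{DK}
D_{i,x}K_t=\frac{y_i-e^{-2t}x_i}{\sinh2t}K_t,\qquad D^*_{i,x}K_t=\frac{e^{2t}x_i-y_i}{\sinh2t}K_t .
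\end{equation}
\end{Proposition}

For $f\in L^p(W)$ with $W\in A_p$, integration against $K_t$ defines $e^{-tL}f(x)$ as a smooth function of $(x,t)$, because $K_t$ and its derivatives have Gaussian decay.

\subsection{Chains of reflections}
A \emph{chain ending at $g$} is a sequence $g_0=\mathrm{id},g_1,\dots,g_n=g$ in $G$ such that every $g_{j+1}g_j^{-1}$ is one of the $\sigma_\al$. Define
\[
\Lambda_g(x,r)=\max\prod_{j<n}\big(1+|g_{j+1}x-g_jx|/r\big)^{-1},
\]
where the maximum is over all chains ending at $g$. Erasing a loop does not decrease the product, so chains with $n<|G|$ suffice.

We use Carter's lemma \cite[Lemma~2]{Ca}, \cite[Lemma~1.2.1]{Be}: every $h\in G$ is a product of $\codim\Fix(h)$ reflections $\sigma_\al$, each of which fixes the subspace $\Fix(h)=\ker(h-\mathrm{id})$ pointwise. The corresponding chain $(h_j)$ satisfies
\begin{equation}\label{carter}
|h_jz-z|\le2\operatorname{dist}(z,\Fix(h))\lesssim|hz-z|,\qquad z\in\R^d .
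\end{equation}

\begin{Lemma}\label{lem:Lambda}
Let $g,h\in G$ and $0<r\le s$.
\begin{itemize}
\item[(a)] We have $\Lambda_h(gx,r)\Lambda_g(x,r)\le\Lambda_{hg}(x,r)$ and
\[
\Lambda_g(x,r)\le\Lambda_g(x,s)\le(s/r)^{|G|}\Lambda_g(x,r),\qquad
\Lambda_g(x',r)\lesssim(1+|x-x'|/r)^{|G|}\Lambda_g(x,r).
\]
\item[(b)] $(1+|x-gx|/r)^{-|G|}\lesssim\Lambda_g(x,r)\le(1+|x-gx|/r)^{-1}$.
\item[(c)] If $s\le|x-gx|$, then $\Lambda_g(x,r)\lesssim(r/s)\Lambda_g(x,s)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows by concatenating chains and by comparing the products factor by factor. Part (b) follows from \eqref{carter} and the triangle inequality. In (c), a loop-free chain that is optimal for $r$ has a step of length $l\ge s/|G|$. For this step $(1+l/s)/(1+l/r)\le(|G|+1)r/s$.
\end{proof}

For $\kappa\in\{1,2\}$ we introduce the majorants
\[
\GG^\kappa_{g,r}(x,y)=\frac{\Lambda_g(x,r)^\kappa}{V(x,r)}\exp\Big(-c\frac{|gx-y|^2}{r^2}-cr^2|x|^2\Big),\qquad
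\GG^\kappa_r=\sum_{g\in G}\GG^\kappa_{g,r},
\]
and $\Phi_r(x,y)=V(x,r)^{-1}e^{-c\rho(x,y)^2/r^2}$. Our convention on $c$ applies to them. Clearly $\GG_r^\kappa\lesssim\Phi_r$. By doubling and Lemma~\ref{lem:Lambda}(a), for $r\lesssim1$ these majorants are stable under multiplying $r$ by a constant and under moving $x$ and $y$ by $O(r)$.

\section{Main results}\label{sec:main}

\subsection{Statements}
We study the following operators, where $\DD$ is any derivative of order $n$.
\begin{itemize}
\item[(I)] The heat semigroup maximal operator $\mathfrak T_*f=\sup_{t>0}|e^{-tL}f|$.
\item[(II)] The Riesz transforms $\DD L^{-n/2}$, $n\ge1$.
\item[(III)] The multipliers $\mathfrak m(L)$ of Laplace type, $\mathfrak m(z)=z\int_0^\infty e^{-tz}\psi(t)\,dt$ with $\psi\in L^\infty$, and of Laplace--Stieltjes type, $\mathfrak m(z)=\int_{(0,\infty)}e^{-tz}d\nu(t)$ with $\int e^{-tN}d|\nu|(t)<\infty$.
\item[(IV)] For integers $m\ge0$ with $n+m>0$, the mixed $g$-functions
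\[
\Big(\int_0^\infty|\partial_t^m\DD e^{-tL}f(x)|^2\,t^{n+2m-1}dt\Big)^{1/2}.
\]
\item[(V)] For the same $n$ and $m$, the mixed Lusin area integrals
\[
\Big(\int_0^\infty\int_{B(x,\sqrt t)}|\partial_t^m\DD e^{-tL}f(z)|^2\,t^{n+2m-1}\frac{d\mu(z)\,dt}{V(x,\sqrt t)}\Big)^{1/2}.
\]
\end{itemize}

\begin{Theorem}\label{thm:main}
Let $G$ be any finite reflection group and $k$ any admissible multiplicity function. Let $1\le p<\infty$ and $W\in A_p$. The following are equivalent.
\begin{itemize}
\item[(a)] $W\in A_p[p]$.
\item[(b)] All the operators \emph{(I)--(V)} are $(p,W)$-bounded.
\item[(c)] The Riesz transforms $D_iL^{-1/2}$, $1\le i\le d$, are bounded from $L^p(W)$ to $L^{p,\infty}(W)$.
\end{itemize}
If $d=1$, these statements hold for every $W\in A_p$.
\end{Theorem}

\begin{Theorem}\label{thm:max}
Under the same assumptions, $\mathfrak T_*$ is $(p,W)$-bounded if and only if $W\in A_p[2p]$.
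\end{Theorem}

Let us compare this with earlier work. Theorem~3.1 of \cite{NSS} is statement (b) for $G=\mathbb Z_2^d$ and invariant $W$. For general $G$ and $k\ge0$, unweighted bounds were proved by Amri \cite{A} for first order Riesz transforms and by Amri and Tayari \cite{AT} for imaginary powers. Boggarapu and Thangavelu \cite{BT} obtained weighted mixed norm estimates for first order Riesz transforms.

For $k\ge0$, Chen and Han \cite{CH} bound Dunkl--Calder\'on--Zygmund operators for weights that satisfy the $A_p$ condition on orbits of balls. By H\"older's inequality such weights satisfy $W(gB)\simeq W(B)$, so they lie in $A_p[0]$. Guo, Li, Wick and Wu \cite{GLWW} characterize the $L^2$ two-weight inequality for the Poisson integral of the Dunkl Laplacian by testing conditions, for $k\ge0$ and without invariance. They also cite a preprint on two-weight inequalities for Dunkl Riesz transforms, which we have not seen. In contrast to a testing condition, \eqref{cond} involves only the measures of balls.

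Both theorems rest on the following result. For a derivative $\DD$ of order $n\ge1$ put
\[
\Theta_t=t^{n/2}\DD e^{-tL},\qquad \Theta_t(x,y)=t^{n/2}\DD_xK_t(x,y).
\]

\begin{Theorem}\label{thm:ker}
Let $k$ be admissible.
\begin{itemize}
\item[(a)] For $t\le1$ we have $|K_t|\lesssim\GG^2_{\sqrt t}$ and $|\Theta_t|\lesssim\GG^1_{\sqrt t}$.
\item[(b)] For $t\le1$ and $\eta=|x-x'|+|y-y'|\le2\sqrt t$,
\[
|\Theta_t(x,y)-\Theta_t(x',y')|\lesssim(\eta/\sqrt t)^{1/2}\,\Phi_{\sqrt t}(x,y).
\]
\item[(c)] For $t\ge1$ and $\DD$ of any order $n\ge0$, $|\DD_xK_t(x,y)|\lesssim e^{-Nt}e^{-c(|x|^2+|y|^2)}$.
\item[(d)] There is $c_0>0$ with the following property. For every $A\ge1$ there is $\eps_A>0$ such that, if $\al\in R$, $\sqrt t\le\eps_A\tau(y)$ and $|\sigma_\al x-y|\le A\sqrt t$, then
\[
k_\al K_t(x,y)\ge c_0\,\frac{t}{\al(y)^2}\,\frac{e^{-|\sigma_\al x-y|^2/t}}{V(y,\sqrt t)} .
\]
\end{itemize}
\end{Theorem}

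The proof is in Section~\ref{sec:ker}. We now deduce Theorems~\ref{thm:main} and~\ref{thm:max}.

\subsection{Sufficiency}
The interaction between reflected balls is controlled by the positive operators
\[
\PP_\kappa f(x)=Mf(x)+\sum_{g\in G}\ \sum_{\substack{r\ \mathrm{dyadic}\\ r\le\min\{1,|x-gx|\}}}\int\GG^\kappa_{g,r}(x,y)|f(y)|\,d\mu(y).
\]
The terms omitted here satisfy a Euclidean Gaussian bound:
\begin{equation}\label{near}
\GG^\kappa_{g,r}(x,y)\lesssim V(x,r)^{-1}e^{-c|x-y|^2/r^2},\qquad r>|x-gx| .
\end{equation}

\begin{Proposition}\label{pro:P}
If $\kappa\in\{1,2\}$ and $W\in A_p[\kappa p]$, then $\PP_\kappa$ is $(p,W)$-bounded, for every value of $c>0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: removing the tails.} Fix $g$ and put $\theta=1/(24\sqrt d)$. For $\lambda\ge1$ let
\[
I_\lambda f(x)=\sum_s\Lambda_g(x,s)^\kappa\av f{B(gx,s)},
\]
where $s$ runs over dyadic numbers with $s\le\theta|x-gx|$ and $s(1+|x|)\le\lambda$. Splitting into annuli gives
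\[
\int\GG^\kappa_{g,r}(x,y)|f(y)|\,d\mu(y)\lesssim\sum_{i\ge0}e^{-c4^i-cr^2|x|^2}\Lambda_g(x,2^ir)^\kappa\av f{B(gx,2^ir)} .
\]
For fixed $i$ there are $O(i+1)$ dyadic $r\le|x-gx|$ with $2^ir>\theta|x-gx|$, and for them the average is $\lesssim Mf(x)$. For the other $r\le1$ we put $s=2^ir$ and use $s(1+|x|)\le2\cdot4^i+r^2|x|^2$. So the part of $\PP_\kappa f$ belonging to $g$ is
\[
\lesssim Mf+\sum_{j\ge0}e^{-c2^j}I_{2^j}f .
\]
It suffices to show that $I_\lambda$ is $(p,W)$-bounded with norm $\lesssim\lambda^C$. The rapid decay of the coefficients permits summation in $L^{1,\infty}(W)$ as well.

\emph{Step 2: a dyadic model.} Put $F=|f|\circ g$ and $U=W\circ g$. Then $U\in A_p$, $\|F\|_{L^p(U)}=\|f\|_{L^p(W)}$ and $\av f{B(gx,s)}=\av F{B(x,s)}$. If $s(1+|x|)\le\lambda$, apply \eqref{cond} with radius $s/\lambda$ along an optimal chain. This gives
\[
\Lambda_g(x,s/\lambda)^{\kappa p}\,W(B(x,s/\lambda))\lesssim U(B(x,s/\lambda)).
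\]
By doubling and Lemma~\ref{lem:Lambda}(a),
\begin{equation}\label{chainW}
\Lambda_g(x,s)^{\kappa p}\,W(B(x,s))\lesssim\lambda^CU(B(x,s)).
\end{equation}

Consider the $2^d$ dyadic grids $\{2^{-j}([0,1)^d+l+(-1)^j\zeta):j\in\mathbb Z,\ l\in\mathbb Z^d\}$, $\zeta\in\{0,1/3\}^d$. A ball $B(x,s)$ with dyadic $s$ lies in a cube $Q$ of side $\ell_Q=8s$ from one of them. If $s$ occurs in $I_\lambda f(x)$, then the choice of $\theta$ gives
\begin{equation}\label{cubes}
\ell_Q\le\inf_{z\in Q}|z-gz|,\qquad \ell_Q\big(1+\inf_{z\in Q}|z|\big)\le8\lambda .
\end{equation}
Let $a_Q=\sup_{z\in Q}\Lambda_g(z,\ell_Q)^\kappa$, which is comparable to the infimum. By monotone convergence it is enough to bound
\[
\mathcal IF=\sum_{Q\in\mathcal F}a_Q\av FQ\one_Q
\]
uniformly over finite families $\mathcal F$ of cubes from one grid that satisfy \eqref{cubes}. All cubes below belong to $\mathcal F$. By \eqref{chainW} and Lemma~\ref{lem:Lambda}(c),
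\begin{equation}\label{aQ}
a_Q^pW(Q)\lesssim\lambda^CU(Q),\qquad a_Q\lesssim(\ell_Q/\ell_P)\,a_P\quad\text{for }Q\subset P .
\end{equation}

\emph{Step 3: reduction to a maximal operator.} Let $\mathcal NF=\max_Qa_Q\av FQ\one_Q$. The set $\{\mathcal IF>u\}$ is the disjoint union of the maximal cubes $P$ with $\sum_{Q\supseteq P}a_Q\av FQ>u$. For such $P$ the cubes $Q\supsetneq P$ contribute at most $u$. Hence, by \eqref{aQ},
\[
\mu\{x\in P:\mathcal IF>2u\}\le\frac1u\sum_{Q\subseteq P}a_Q\int_QF\,d\mu\lesssim\frac{a_P\av FP}{u}\,\mu(P).
\]
If $\mathcal NF\le\eps u$ at some point of $P$, the right side is at most $\eps\mu(P)$. By \eqref{Ainf},
\[
W\{\mathcal IF>2u\}\le C\eps^c\,W\{\mathcal IF>u\}+W\{\mathcal NF>\eps u\}.
\]
The function $\mathcal IF$ is bounded and compactly supported. Taking $\eps$ small, we get $\|\mathcal IF\|\lesssim\|\mathcal NF\|$ both in $L^p(W)$ and in $L^{1,\infty}(W)$.

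\emph{Step 4: the maximal operator.} Let $p=1$. The set $\{\mathcal NF>u\}$ is a disjoint union of cubes with $a_Q\av FQ>u$. For each of them, \eqref{aQ} and $U\in A_1$ give
\[
uW(Q)\lesssim\lambda^CU(Q)\av FQ\lesssim\lambda^C\int_QFU\,d\mu .
\]
Summing proves the weak type bound.

Let $p>1$. We select cubes, starting with the maximal cubes of $\mathcal F$. When $P$ has been selected, we select the maximal $Q\subset P$ with $\av FQ>2\av FP$, and we let $S_P$ be the part of $P$ not covered by them. The sets $S_P$ are disjoint and $\mu(S_P)\ge\mu(P)/2$, so $U(P)\lesssim U(S_P)$. If $P$ is the smallest selected cube containing $Q$, then $a_Q\av FQ\lesssim a_P\av FP$. Summing over the selected cubes,
\[
\int(\mathcal NF)^pW\,d\mu\lesssim\sum_Pa_P^p\av FP^pW(P)\lesssim\lambda^C\sum_P\av FP^pU(S_P)\lesssim\lambda^C\int(MF)^pU\,d\mu .
\]
Since $U\in A_p$, the proof is complete.
\end{proof}

We shall use the vector-valued Calder\'on--Zygmund theorem on spaces of homogeneous type \cite{RRT,RT} in the following form. Let $\B$ be a separable Hilbert space. Suppose that an operator is bounded from $L^2(\mu)$ to $L^2_\B(\mu)$ and has a $\B$-valued kernel $\mathcal S$ with
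\begin{equation}\label{std}
\|\mathcal S(x,y)\|\lesssim\frac1{V(x,|x-y|)},\qquad
\|\mathcal S(x,y)-\mathcal S(x',y')\|\lesssim\frac{(\eta/|x-y|)^{1/2}}{V(x,|x-y|)}
\end{equation}
for $\eta=|x-x'|+|y-y'|\le|x-y|/100$. Then it is $(p,W)$-bounded for all $W\in A_p$, $1\le p<\infty$. The bound depends on the operator only through its $L^2$ norm and the constants in \eqref{std}.

\begin{Proposition}\label{pro:CZ}
Let $\KK=\sum_r\KK_r$ be a finite sum, over dyadic $r\le1$, of continuous $\B$-valued kernels such that
\[
\|\KK_r(x,y)\|\lesssim\GG_r^1(x,y),\qquad \|\KK_r(x,y)-\KK_r(x',y')\|\lesssim(\eta/r)^{1/2}\Phi_r(x,y)\quad\text{for }\eta\le r .
\]
Assume that the integral operator with kernel $\KK$ is bounded from $L^2(\mu)$ to $L^2_\B(\mu)$. Then it is $(p,W)$-bounded for $W\in A_p[p]$. The bound depends on $\KK$ only through the constants in these assumptions.
\end{Proposition}

\begin{proof}
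Lemma~\ref{lem:vol} implies
\begin{equation}\label{sum}
\sum_{r\ \mathrm{dyadic}}r^{-a}V(x,r)^{-1}e^{-cu^2/r^2}\lesssim u^{-a}V(x,u)^{-1},\qquad u>0,
\end{equation}
for fixed $a\ge0$. We split $\KK$ by means of
\[
\chi(x,y)=\min\Big\{1,\Big(\frac{4\rho(x,y)}{|x-y|}-1\Big)_+\Big\}.
\]

If $\chi(x,y)<1$, there is $h\in G$ with $|hx-y|<|x-y|/2$, and then $\frac12|x-y|<|x-hx|<\frac32|x-y|$. For such $x,y$, \eqref{near} and \eqref{sum} show that the terms $\GG^1_{g,r}(x,y)$ with $r>|x-gx|$ have sum
\[
\lesssim\frac1{V(x,|x-y|)}\lesssim\sum_{h:\,hx\ne x}\frac{\one_{B(x,2|x-hx|)}(y)}{V(x,|x-hx|)} .
\]
The last kernel produces a function that is $\lesssim Mf(x)$. The other terms $\GG^1_{g,r}$ occur in $\PP_1$. Therefore
\[
\int(1-\chi(x,y))\|\KK(x,y)\|\,|f(y)|\,d\mu(y)\lesssim\PP_1f(x).
\]
By Proposition~\ref{pro:P}, the operator with kernel $(1-\chi)\KK$ is $(p,W)$-bounded. It is also bounded on $L^2(\mu)$, since $1\in A_2[2]$. So the operator with kernel $\chi\KK$ is bounded on $L^2(\mu)$, and it remains to check \eqref{std} for $\chi\KK$.

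Write $\rho=\rho(x,y)$ and let $\eta\le\rho/2$. The assumed H\"older bound then holds for $r<\eta$ too, by the size bound, doubling and $\rho(x',y')\ge\rho/2$. Thus \eqref{sum} gives
\[
\|\KK(x,y)\|\lesssim V(x,\rho)^{-1},\qquad \|\KK(x,y)-\KK(x',y')\|\lesssim(\eta/\rho)^{1/2}V(x,\rho)^{-1}.
\]
Now let $\eta\le|x-y|/100$. If $\chi(x,y)$ or $\chi(x',y')$ is non-zero, then $|x-y|/5\le\rho\le|x-y|$. Also $|\chi(x,y)-\chi(x',y')|\lesssim\eta/|x-y|$. This proves \eqref{std}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:main} and~\ref{thm:max}]
We have $\int e^{-c|y|^2}|f|\,d\mu\lesssim(1+|x|)^NMf(x)$. So Theorem~\ref{thm:ker}(c) gives
\begin{equation}\label{large}
|\DD e^{-tL}f(z)|\lesssim e^{-Nt}(1+|x-z|)^NMf(x),\qquad t\ge1 .
\end{equation}
Together with Theorem~\ref{thm:ker}(a) and \eqref{near}, this yields
\[
\sup_{t>0}e^{Nt}|e^{-tL}f|\lesssim\PP_2f .
\]
By Proposition~\ref{pro:P}, $\mathfrak T_*$ and the Laplace--Stieltjes multipliers are $(p,W)$-bounded for $W\in A_p[2p]$, and hence for $W\in A_p[p]$.

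Now let $W\in A_p[p]$. We have $\partial_te^{-tL}=-Le^{-tL}$, and $L$ is a linear combination of derivatives of order $2$. It therefore suffices to treat, for $n\ge1$ and $\psi\in L^\infty$, the operators
\[
\int_0^\infty\psi(t)\Theta_tf\,\frac{dt}t,\qquad
\Big(\int_0^\infty|\Theta_tf|^2\frac{dt}t\Big)^{1/2},\qquad
\Big(\int_0^\infty\!\!\int\varphi_t(x,z)^2|\Theta_tf(z)|^2\frac{d\mu(z)\,dt}{V(z,\sqrt t)\,t}\Big)^{1/2},
\]
where $\varphi_t(x,z)=(2-|x-z|/\sqrt t)_+$. The first covers (II) and the Laplace type multipliers, the second covers (IV), and the third dominates (V). By \eqref{large}, the range $t\ge1$ contributes $\lesssim Mf(x)$ to each of them.

Restrict $t$ to $(4^{-J},1]$. Since $\Theta_t=\DD L^{-n/2}(tL)^{n/2}e^{-tL}$, Proposition~\ref{pro:basic}(a) and the spectral theorem bound the first two operators on $L^2(\mu)$, uniformly in $J$. By Fubini's theorem the same holds for the third. The three operators correspond to the kernels
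\[
\int\psi(t)\Theta_t(x,y)\frac{dt}t,\qquad \{\Theta_t(x,y)\}_t,\qquad \{\varphi_t(x,z)\Theta_t(z,y)\}_{(z,t)},
\]
with values in $\mathbb C$, $L^2(dt/t)$ and $L^2\big(d\mu(z)\,dt/(tV(z,\sqrt t))\big)$, respectively. Let $\KK_r$ be the part with $r^2/4<t\le r^2$. The assumptions of Proposition~\ref{pro:CZ} follow from Theorem~\ref{thm:ker}(a),(b). For the third kernel we also use the stability of the majorants and $|\varphi_t(x,z)-\varphi_t(x',z)|\le|x-x'|/\sqrt t$.

The truncated operators are thus $(p,W)$-bounded uniformly in $J$. As $J\to\infty$, the square functions converge monotonically. The linear operators converge strongly in $L^2(\mu)$ by the spectral theorem, and we apply Fatou's lemma along an almost everywhere convergent subsequence.
\end{proof}

\subsection{Necessity}
In Theorem~\ref{thm:main}, (b) trivially implies (c). If $d=1$ and $r\le|x|$, then $B(-x,r)\subset B(x,3|x|)$ and $V(x,3|x|)/V(x,r)\simeq|x|/r$. So \eqref{Ainf} gives \eqref{cond} with $q=p$. For $r>|x|$ doubling suffices. Hence $A_p[p]=A_p$ when $d=1$. It remains to prove necessity in Theorem~\ref{thm:max}, and that (c) implies (a) when $d\ge2$.

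A ball $B(x,r)$ with $r(1+|x|)\le1$ contains a point $x_0$ with $\tau(x_0)\gtrsim r$. Since $Wd\mu$ is doubling, it is enough to verify \eqref{cond} for balls
\[
B=B(x_0,r),\qquad r\le\eps\tau(x_0),
\]
where $\eps>0$ is a fixed constant as small as we like. Fix $\al\in R$ and put $a=|\al(x_0)|$.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:max}]
Theorem~\ref{thm:ker}(d) with $A=2$ and $t=r^2$ gives $\mathfrak T_*\one_B\gtrsim(r/a)^2$ on $\sigma_\al B$. The weak type $(p,p)$ inequality then gives $W(\sigma_\al B)\lesssim(a/r)^{2p}W(B)$.
\end{proof}

\begin{proof}[Proof that \emph{(c)} implies \emph{(a)} for $d\ge2$]
Let $D_\al=\sum_i\al_iD_i$ and $\Theta_t=\sqrt tD_\al e^{-tL}$, so that $\sqrt\pi D_\al L^{-1/2}=\int_0^\infty\Theta_t\,dt/t$. Let $B'$ be a ball of radius $r$ whose centre is at distance $3r$ from $x_0$. Take $y\in B$ and $x\in\sigma_\al B'$. For small $\eps$ we have
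\[
r\le\rho(x,y)=|\sigma_\al x-y|\le5r,\qquad |x-y|\simeq a .
\]
We claim that
\begin{equation}\label{lowerR}
\Big|\int_0^\infty\Theta_t(x,y)\frac{dt}t\Big|\gtrsim b,\qquad\text{where } b=\frac{r}{aV(x_0,r)} .
\end{equation}

Let $A\ge2$. Take $\eps\le1/A$ so small that Theorem~\ref{thm:ker}(d), with $5A$ in place of $A$, applies for $r/A\le\sqrt t\le Ar$. By \eqref{DK},
\[
\Theta_t(x,y)=\sqrt t\,\frac{\al(y)-e^{-2t}\al(x)}{\sinh2t}\,K_t(x,y).
\]
The numerator has the sign of $\al(x_0)$ and modulus $\simeq a$. So $\Theta_t(x,y)$ has constant sign for $r/A\le\sqrt t\le Ar$. The subrange $r\le\sqrt t\le2r$ contributes at least $c_1b$ in modulus, where $c_1>0$ is independent of $A$ and $\eps$.

For the other $t$ we use upper bounds. By Lemma~\ref{lem:Lambda}(b),
\begin{equation}\label{gain}
(1+|x-y|/s)\,\Lambda_g(x,s)\le1+|gx-y|/s
\end{equation}
for all $x,y,s,g$. Thus Theorem~\ref{thm:ker}(a) and doubling give
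\[
|\Theta_{s^2}(x,y)|\lesssim\frac{\min\{1,s/a\}}{V(x_0,s)}e^{-cr^2/s^2},\qquad s\le1 .
\]
For $s\le r$ the right side is $\lesssim b(r/s)^Ce^{-cr^2/s^2}$. For $s\ge r$ we have
\begin{equation}\label{bigs}
\frac{\min\{1,s/a\}}{V(x_0,s)}\lesssim b\,(r/s)^\vartheta .
\end{equation}
Indeed, for $s\le a$ this is \eqref{superlin}, and for $s>a$ we use in addition $V(x_0,s)\gtrsim(s/a)^\vartheta V(x_0,a)$. Finally, by Theorem~\ref{thm:ker}(c) and \eqref{bigs} with $s=1$,
\[
\int_1^\infty|\Theta_t(x,y)|\frac{dt}t\lesssim e^{-c|x_0|^2}\lesssim\frac{\min\{1,1/a\}}{V(x_0,1)}\lesssim b\,r^\vartheta\le bA^{-\vartheta}.
\]
Altogether, the $t$ with $\sqrt t\notin[r/A,Ar]$ contribute at most $CA^{-\vartheta}b$, with $C$ independent of $A$ and $\eps$. Choosing first $A$ and then $\eps$ proves \eqref{lowerR}, with a sign independent of $x$ and $y$.

Integration in $y$ gives $|D_\al L^{-1/2}\one_B|\gtrsim r/a$ almost everywhere on $\sigma_\al B'$. By doubling and (c), $W(\sigma_\al B)\lesssim W(\sigma_\al B')\lesssim(a/r)^pW(B)$.
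\end{proof}

\subsection{Further results and comments}
The classes $A_p[q]$ really differ. Suppose that $R\ne\varnothing$, fix $x_0$ with $\delta(x_0)>0$, and let
\[
W(x)=\prod_{g\in G}\min\{1,|x-gx_0|\}^{a_g},\qquad a_g>-d .
\]
Since $w\simeq1$ near the orbit of $x_0$,
\[
\av W{B(x,r)}\simeq\prod_{g\in G}\min\{1,r+|x-gx_0|\}^{a_g}.
\]
It follows that $W\in A_p$ if all $a_g<d(p-1)$, or if all $a_g\le0$ when $p=1$. It also follows that such a weight belongs to $A_p[q]$ exactly when $|a_g-a_{\sigma_\al g}|\le q$ for all $g$ and $\al$. These differences can take any value in $[0,dp)$. Hence
\[
A_p[0]\subsetneq A_p[p]\quad(d\ge1),\qquad A_p[p]\subsetneq A_p[2p]\quad(d\ge2),\qquad A_p[2p]\subsetneq A_p\quad(d\ge3).
\]

For $\mathbb Z_2^d$ and $k\ge0$, bounds for $\mathfrak T_*$ and $D_iL^{-1/2}$ with all $A_p$ weights were originally stated in \cite[Theorems~3.1 and~4.3]{NS}. It is explained in \cite{NSS} that the proofs cover only invariant weights. Our results show that both original statements are true for $d=1$. If $k\not\equiv0$, the statement on Riesz transforms fails for $d\ge2$, and the one on $\mathfrak T_*$ fails for $d\ge3$.

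Our characterizations are relative to $A_p$. Already for $k\equiv0$ the oscillator admits some weights outside $A_p$, see \cite{BHS}, and we do not study those here.

\section{Kernel estimates and the proof of Theorem~\ref{thm:ker}}\label{sec:ker}

\subsection{Preparatory results}
The first lemma shows that a bound on $TF$ gives ordinary H\"older continuity, uniformly up to the reflecting hyperplanes.

\begin{Lemma}\label{lem:holder}
For $F\in C^\infty(\R^d)$ and $|x-x'|\le r$,
\[
|F(x)-F(x')|\lesssim\big(|x-x'|/r\big)^{1/2}\sup_{\rho(z,x)\le2r}\big(|F(z)|+r|TF(z)|\big).
\]
\end{Lemma}

\begin{proof}
By scaling we take $r=1$. Choose a radial $\phi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and multiply $F$ by the $G$-invariant function $1-\prod_g(1-\phi(\cdot-gx))$. By the product rule it then suffices to prove the following: if $|F|\le1$ and $|TF|\le1$ on $\R^d$, then
\begin{equation}\label{hol}
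|F(z)-F(x)|\lesssim|z-x|^{1/2},\qquad x,z\in\R^d .
\end{equation}

Let $R_x=\{\al\in R_+:\al(x)=0\}$ and $X=\bigcap_{\al\in R_x}\al^\perp$. We prove \eqref{hol} by induction on $\dim X$. Put
\[
\lambda=\tfrac14\min\big(\{1\}\cup\{|\al(x)|:\al\in R_+\setminus R_x\}\big).
\]
We first show that
\begin{equation}\label{rough}
|F(z)-F(gx)|\lesssim(\lambda+|z-gx|)^{1/2},\qquad z\in\R^d,\quad g\in G .
\end{equation}
This is trivial if $\lambda=1/4$, which includes the initial case $R_x=R_+$. Otherwise $4\lambda=|\beta(x)|$ for some $\beta\in R_+\setminus R_x$. The orthogonal projection $x^*$ of $x$ onto $X\cap\beta^\perp$ satisfies $|x-x^*|\lesssim\lambda$, since there are only finitely many pairs $(X,\beta)$. The induction hypothesis applies at $gx^*$, and \eqref{rough} follows from the triangle inequality.

It remains to prove \eqref{hol} for $z=x+s\xi$, where $|\xi|=1$ and $0<s\le\lambda$. By continuity we may assume that $\delta(\xi)>0$. Put $u_g(s)=F(gz)-F(gx)$. The definition of $T_{g\xi}$ gives
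\[
u_g'(s)=(T_{g\xi}F)(gz)-\sum_\al k_\al\frac{\al(\xi)}{\al(z)}\big(F(gz)-F(g\sigma_\al z)\big).
\]
For $\al\in R_x$ the summand equals $k_\al(u_g-u_{g\sigma_\al})/s$. For $\al\notin R_x$ we have $|\al(z)|\simeq|\al(x)|\ge4\lambda$. Applying \eqref{rough} at the points $gz$ and $g\sigma_\al z$, we see that this summand is $O(|\al(x)|^{-1/2})$. So the vector $u=(u_g)_{g\in G}$ satisfies
\[
u'+s^{-1}\mathsf Au=O(\lambda^{-1/2}),\qquad (\mathsf Au)_g=\sum_{\al\in R_x}k_\al(u_g-u_{g\sigma_\al}).
\]

The matrix $\mathsf A$ is real and symmetric. Let $\varphi$ be the component of $u$ along a unit eigenvector with eigenvalue $a$. Then $|(s^a\varphi)'|\lesssim s^a\lambda^{-1/2}$. Suppose that $a\ge-1/2$. Since $F$ is smooth, $s^a\varphi(s)\to0$ as $s\to0$. Integrating from $0$ gives $|\varphi(s)|\lesssim s\lambda^{-1/2}\le s^{1/2}$. If $a<-1/2$, we integrate from $\lambda$ instead and use \eqref{rough}:
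\[
|\varphi(s)|\lesssim(s/\lambda)^{1/2}|\varphi(\lambda)|+\lambda^{-1/2}\int_s^\lambda(s/\zeta)^{1/2}d\zeta\lesssim s^{1/2}.
\]
Hence $|u(s)|\lesssim s^{1/2}$, which completes the induction.
\end{proof}

The next lemma is where positivity of the inner product is used. Note that $H(x,x)>0$, because $E(x,x)\ge E_0(x,x)=1$. Also,
\begin{equation}\label{TH}
T_xH(x,y)=(y-x)H(x,y).
\end{equation}

\begin{Lemma}\label{lem:fock}
For $x,y\in\R^d$,
\[
|H(x,y)|\le\sqrt{H(x,x)H(y,y)},\qquad |x-y|\,|H(x,y)|\lesssim\sqrt{H(x,x)H(y,y)} .
\]
\end{Lemma}

\begin{proof}
We use the inner product of Proposition~\ref{pro:basic}(b). Put $e_y^n=\sum_{j\le n}E_j(\cdot,y)$. Then $(e_x^n,e_y^n)\to E(x,y)$, and the first bound is the Cauchy--Schwarz inequality. Moreover,
\[
\|(T_i-y_i)e_y^n\|=|y_i|E_n(y,y)^{1/2}\to0 .
\]
Let $X_i$ be multiplication by the $i$th variable. By \eqref{alg}, $[T_i,X_i]$ is a fixed linear combination of isometries. Thus for real $a$ and every polynomial $Q$,
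\[
\|(X_i-a)Q\|^2=\|(T_i-a)Q\|^2+([T_i,X_i]Q,Q)\le\|(T_i-a)Q\|^2+C\|Q\|^2 .
\]
Taking $a=x_i$ and $Q=e_x^n$, we obtain
\[
|y_i-x_i|\,|E(x,y)|=\lim_n\big|\big((T_i-x_i)e_y^n,e_x^n\big)\big|=\lim_n\big|\big(e_y^n,(X_i-x_i)e_x^n\big)\big|\lesssim\sqrt{E(x,x)E(y,y)} .\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:diag}
We have $H(x,x)\lesssim1/v(x)$ for all $x$, and $H(x,x)\simeq1/v(x)$ if $\delta(x)\ge2$.
\end{Lemma}

\begin{proof}
Put $\phi(z)=H(z,z)$. This function is $G$-invariant. If $\delta(z)>0$, then the symmetry of $H$ and \eqref{TH} give
\[
\partial_\xi\phi(z)=-2\sum_\al k_\al\frac{\al(\xi)}{\al(z)}\big(\phi(z)-H(\sigma_\al z,z)\big).
\]
By Lemma~\ref{lem:fock} we have $|H(\sigma_\al z,z)|\lesssim\phi(z)/|\al(z)|$, and so
\[
|\partial_\xi\log(\phi w)(z)|=\Big|2\sum_\al k_\al\frac{\al(\xi)}{\al(z)}\frac{H(\sigma_\al z,z)}{\phi(z)}\Big|\lesssim\sum_\al\frac{|\al(\xi)|}{\al(z)^2}.
\]
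Let $\mathcal C$ be the closed positive chamber, $\omega$ a unit vector in its interior, and $\eta>0$. For $\xi\in\mathcal C$ we integrate along $z=\eta\omega+s\xi$, $0\le s\le1$. The integral of the last sum is at most $\sum_\al1/\al(\eta\omega)$, whatever $\xi$ is. Since $w\simeq v$ on $\eta\omega+\mathcal C$, we get
\begin{equation}\label{inside}
C_\eta^{-1}\le\phi v\le C_\eta\qquad\text{on }\eta\omega+\mathcal C .
\end{equation}
The case $\eta=1$ proves the second assertion.

By Proposition~\ref{pro:basic}(b) there is $b>0$ with $(\phi v)(z)=o(|z|^b)$ at infinity. For $0<\eps\le1$ the $G$-invariant function $(\phi v)(z)(1+\eps|z|)^{-b}$ attains its maximum at some $z_0\in\mathcal C$. All constants below are independent of $\eps$. By maximality, $\phi(z)\lesssim\phi(z_0)$ when $\rho(z,z_0)\le2$. By Lemma~\ref{lem:fock} and \eqref{TH}, the function $F=H(\cdot,z_0)$ satisfies $|F|+|TF|\lesssim\phi(z_0)$ on this set. Lemma~\ref{lem:holder} now provides a fixed $\eta\in(0,1)$ with
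\[
H(z_0+\eta\omega,z_0)\ge\phi(z_0)/2 .
\]
By Lemma~\ref{lem:fock} again, $\phi(z_0+\eta\omega)\ge\phi(z_0)/4$. So \eqref{inside} gives $(\phi v)(z_0)\lesssim1$. Thus $(\phi v)(z)\lesssim(1+\eps|z|)^b$ for all $z$, and we let $\eps\to0$.
\end{proof}

The last preparatory lemma compares products of the kind used in \cite{DH} with $\Lambda_g$.

\begin{Lemma}\label{lem:chain}
For every chain $g_0,\dots,g_n=g$ and all $x,y\in\R^d$,
\[
\prod_{j<n}(1+|g_jx-y|)^{-1}\lesssim(1+|gx-y|)^{|G|}\Lambda_g(x,1).
\]
\end{Lemma}

\begin{proof}
After erasing loops we have $n<|G|$. Put $b(h)=1+|hx-gx|$. Since $b(g_j)\le(1+|g_jx-y|)(1+|gx-y|)$, it suffices to prove that $\prod_{j<n}b(g_j)^{-1}\lesssim\Lambda_g(x,1)$. We may assume that the chain is loop-free and minimizes $\prod_{j<n}b(g_j)$ among all chains ending at $g$.

We claim that $b(g_{i+1})\lesssim b(g_i)$ for $i<n$. Let $l>i$ be the first index with $b(g_l)\le b(g_i)$; it exists because $b(g_n)=1$. Only the case $l>i+1$ needs proof. The element $h=g_lg_i^{-1}$ is a product of $l-i$ reflections, so $\codim\Fix(h)\le l-i$. By Carter's lemma and \eqref{carter} with $z=g_ix$, we can join $g_i$ to $g_l$ in at most $l-i$ steps through elements with $b\le C_0b(g_i)$, where $C_0\ge1$ is a constant. By minimality,
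\[
b(g_{i+1})\,b(g_i)^{l-i-2}\le\prod_{i<j<l}b(g_j)\le\big(C_0b(g_i)\big)^{l-i-1}.
\]
This proves the claim. Consequently $1+|g_{i+1}x-g_ix|\le b(g_i)+b(g_{i+1})\lesssim b(g_i)$, and the lemma follows from the definition of $\Lambda_g$.
\end{proof}

\subsection{Proofs of the kernel estimates}
We first estimate $H$.

\begin{Proposition}\label{pro:H}
\emph{(a)} For all $x,y\in\R^d$,
\[
|H(x,y)|\lesssim\frac1{v(x)}\sum_{g\in G}\Lambda_g(x,1)^2e^{-c|gx-y|^2}.
\]
\emph{(b)} There is $c_2>0$ with the following property. For every $A\ge1$ there is $A'$ such that, if $\delta(y)\ge A'$ and $|\sigma_\al x-y|\le A$, then
\[
k_\al H(x,y)\ge c_2\frac{e^{-|\sigma_\al x-y|^2/2}}{\al(y)^2\,v(y)} .
\]
\end{Proposition}

\begin{proof}
Put $u_g(s)=s^\gamma H(\sqrt s\,gx,\sqrt s\,y)=s^\gamma e^{-s(|x|^2+|y|^2)/2}E(sgx,y)$ for $1/2\le s\le1$. The last identity in \eqref{alg} gives
\begin{equation}\label{ode}
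u_g'=-\tfrac12|gx-y|^2u_g+\frac1s\sum_\beta k_\beta u_{\sigma_\beta g}.
\end{equation}
Hence, for $s'\le s$,
\begin{equation}\label{duh}
u_g(s)=e^{-(s-s')|gx-y|^2/2}u_g(s')+\int_{s'}^se^{-(s-\zeta)|gx-y|^2/2}\sum_\beta k_\beta u_{\sigma_\beta g}(\zeta)\frac{d\zeta}\zeta .
\end{equation}
Let $Z=(v(x)v(y))^{-1/2}$. By Lemmas~\ref{lem:fock} and~\ref{lem:diag},
\begin{equation}\label{apriori}
|u_g(s)|\lesssim Z\,(1+|gx-y|)^{-1}.
\end{equation}

(a) From \eqref{ode} we get $(\sum_gu_g^2)'\le(C-\rho(x,y)^2)\sum_gu_g^2$. Therefore $|u_g(s)|\lesssim Ze^{-\rho(x,y)^2/8}$ for $3/4\le s\le1$.

Let $n=2|G|^2$ and $s_j=1-j/(4n)$, and put $U_j(g)=\sup_{[s_j,1]}|u_g|$ for $0\le j\le n$. By \eqref{duh} with $s'=s_{j+1}$,
\[
U_j(g)\lesssim Ze^{-c|gx-y|^2}+(1+|gx-y|)^{-2}\sum_\beta U_{j+1}(\sigma_\beta g).
\]
We iterate this $n$ times, starting from $U_0(\mathrm{id})=|H(x,y)|$. With $a_j=1+|g_jx-y|$ and sums over chains, the result is
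\[
\frac{|H(x,y)|}Z\lesssim\sum_{i<n}\ \sum_{g_0,\dots,g_i}e^{-c|g_ix-y|^2}\prod_{j<i}a_j^{-2}
+e^{-\rho(x,y)^2/8}\sum_{g_0,\dots,g_n}\ \prod_{j<n}a_j^{-2}.
\]
By Lemma~\ref{lem:chain}, each term of the first sum is $\lesssim\Lambda_{g_i}(x,1)^2e^{-c|g_ix-y|^2}$.

In a chain of the second sum, some $g$ occurs at least $2|G|$ times among $g_0,\dots,g_{n-1}$. Let $i$ be its first occurrence. Choose $h\in G$ with $|hgx-y|=\rho(x,y)$, so that $|hgx-gx|\le2|gx-y|$. Lemmas~\ref{lem:chain} and~\ref{lem:Lambda} give
\[
\prod_{j<n}a_j^{-1}\le a_i^{-2|G|}\prod_{j<i}a_j^{-1}\lesssim a_i^{-|G|}\Lambda_g(x,1)\lesssim\Lambda_h(gx,1)\Lambda_g(x,1)\le\Lambda_{hg}(x,1).
\]
So this chain contributes $\lesssim\Lambda_{hg}(x,1)^2e^{-|hgx-y|^2/8}$. Finally $Z\lesssim(1+\rho(x,y))^C/v(x)$, and the polynomial factor is absorbed by the exponentials.

(b) We may assume that $\al\in R_+$. Fix $A$. Below, $o(1)$ denotes quantities that tend to $0$ as $\delta(y)\to\infty$, uniformly in the other variables.

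For $|z-y|\le A$, Lemmas~\ref{lem:fock} and~\ref{lem:diag} give $|H(gz,y)|\le C_A/v(y)$. The difference terms in \eqref{TH} are therefore small, and
\[
\nabla_zH(z,y)=(y-z)H(z,y)+o(1)/v(y).
\]
We integrate the gradient of $e^{|z-y|^2/2}H(z,y)$ along the segment from $y$ to $z$ and get
\[
H(z,y)=e^{-|z-y|^2/2}H(y,y)+o(1)/v(y).
\]
Apply this to the pair $(\sqrt s\,\sigma_\al x,\sqrt s\,y)$. By the lower bound in Lemma~\ref{lem:diag}, for large $\delta(y)$,
\[
u_{\sigma_\al}(s)\ge c_3e^{-|\sigma_\al x-y|^2/2}/v(y),\qquad 1/2\le s\le1,
\]
with $c_3>0$ independent of $A$.

If $\beta\in R_+\setminus\{\al\}$, then $\sigma_\beta x$ is within distance $A$ of $\sigma_\beta\sigma_\al y$, which is not in the chamber of $y$. Hence $|\sigma_\beta x-y|\to\infty$, and \eqref{apriori} gives $u_{\sigma_\beta}(s)=o(1)/v(y)$.

Now use \eqref{duh} with $g=\mathrm{id}$, $s'=1/2$ and $s=1$. We have $|x-y|\simeq|\al(y)|\to\infty$. So the first term is $o(1)\al(y)^{-2}/v(y)$, while
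\[
\int_{1/2}^1e^{-(1-\zeta)|x-y|^2/2}\frac{d\zeta}\zeta\simeq\al(y)^{-2}
\]
with constants independent of $A$. Multiplying \eqref{duh} by $k_\al$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ker}]
We have $r^Nv(x/r)\simeq V(x,r)$ and $\Lambda_g(x/r,1)=\Lambda_g(x,r)$. For $t\le1$, $\sinh2t\simeq\tanh t\simeq t$. So the bound for $K_t$ in (a) follows from \eqref{mehler} and Proposition~\ref{pro:H}(a). In the same way (d) follows from Proposition~\ref{pro:H}(b), because $t(|x|^2+|y|^2)\le5$ there once $\eps_A\le1/A$.

Let $t\le1$ and $r=\sqrt t$. If $n=1$, then \eqref{DK} gives
\[
|\Theta_t(x,y)|\lesssim\big(|x-y|/r+r|x|\big)\,\GG_r^2(x,y),
\]
and this is $\lesssim\GG_r^1(x,y)$ by \eqref{gain}. Let $\DD=\DD_1\cdots\DD_n$ with factors of order one. By Proposition~\ref{pro:basic}(c) there is a constant $a$ such that
\[
\DD e^{-tL}=e^{at}\,(\DD_1e^{-tL/n})\cdots(\DD_ne^{-tL/n}).
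\]
So (a) follows from
\[
\int\GG^1_{g,r}(x,z)\,\GG^1_{h,r}(z,y)\,d\mu(z)\lesssim\GG^1_{hg,r}(x,y).
\]
To verify this, replace $\Lambda_h(z,r)/V(z,r)$ by $\Lambda_h(gx,r)/V(x,r)$. The cost is a power of $1+|gx-z|/r$, which the first Gaussian absorbs. Then use $\Lambda_h(gx,r)\Lambda_g(x,r)\le\Lambda_{hg}(x,r)$, together with
\[
|hgx-y|^2\le2|gx-z|^2+2|hz-y|^2,\qquad \int e^{-c|gx-z|^2/r^2}d\mu(z)\lesssim V(x,r).
\]

We turn to (b). Since $T_i=(D_i-D_i^*)/2$, part (a) gives $|\Theta_t|+r|T_x\Theta_t|\lesssim\Phi_r$. Lemma~\ref{lem:holder}, with radius $2r$, yields the H\"older bound in $x$. Let $\DD^*$ be the formal adjoint of $\DD$, which is again a derivative of order $n$. By Proposition~\ref{pro:basic}(c), the adjoint of $\DD e^{-tL}$ is $e^{a't}\DD^*e^{-tL}$ for a constant $a'$. Also $\Phi_r(y,x)\lesssim\Phi_r(x,y)$. This gives the H\"older bound in $y$.

Finally, for $t\ge1$,
\[
\DD_xK_t(x,y)=\big\langle e^{-(t-1)L}K_{1/2}(\cdot,y),\ \DD_xK_{1/2}(x,\cdot)\big\rangle_{L^2(\mu)} .
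\]
By (a) and the symmetry of $K_{1/2}$, the functions $K_{1/2}(\cdot,y)$ and $\DD_xK_{1/2}(x,\cdot)$ have $L^2(\mu)$ norms $\lesssim e^{-c|y|^2}$ and $\lesssim e^{-c|x|^2}$. Since $\|e^{-(t-1)L}\|=e^{-N(t-1)}$, part (c) follows.
\end{proof}

\appendix
\section{Proofs of Lemma~\ref{lem:vol} and Proposition~\ref{pro:basic}}

\begin{proof}[Proof of Lemma~\ref{lem:vol}]
By homogeneity the first assertion reduces to $V(x,1)\simeq v(x)$. It suffices to show that every sequence $(x_n)$ has a subsequence along which $V(x_n,1)/v(x_n)$ has a finite positive limit.

Pass to a subsequence along which every $\al(x_n)$ converges in $[-\infty,\infty]$. Let $S\subset R_+$ be the set of roots with a finite limit, and let $Y$ be its span. Then $S=R_+\cap Y$, and the projections of $x_n$ onto $Y$ converge to some $x'$. Put $w_S=\prod_{\al\in S}|\al(\cdot)|^{2k_\al}$. There is a point of $Y^\perp$ at which no root of $R_+\setminus S$ vanishes, and $w\simeq w_S$ near it. The function $w_S$ is homogeneous and invariant under translations by $Y^\perp$, so it is locally integrable. Hence
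\[
\frac{V(x_n,1)}{v(x_n)}\longrightarrow\prod_{\al\in S}(1+|\al(x')|)^{-2k_\al}\int_{B(x',1)}w_S\,dx\in(0,\infty).
\]
This proves the volume estimate, and doubling follows. Since $B(x,3r)\setminus B(x,r)$ contains a ball of radius $r$, doubling gives $V(x,3r)\ge(1+c)V(x,r)$. Iteration yields the bound with exponent $\vartheta$.

For \eqref{superlin}, let $Z_r$ be the $r$-neighbourhood of the segment from $x$ to $(1+s/|x|)x$. For $z$ on this segment $V(z,r)\simeq V(x,r)$. So $\mu(Z_r)\simeq(s/r)V(x,r)$ for $r\le s$. As $d\ge2$, the set $Z_{3r}\setminus Z_r$ contains $\gtrsim s/r$ disjoint balls of radius $r$, and thus $\mu(Z_{3r})\ge(1+c)\mu(Z_r)$. Iterating, and decreasing $\vartheta$ if necessary, we get
\[
(s/r)V(x,r)\simeq\mu(Z_r)\lesssim(r/s)^\vartheta\mu(Z_s)\simeq(r/s)^\vartheta V(x,s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:basic}]
(a) For Schwartz functions and non-negative multiplicities one has $\int(f_2T_if_1+f_1T_if_2)\,d\mu=0$; see \cite{R2}. Replace $k$ by $k+z$. By admissibility and dominated convergence, the integral is holomorphic for $\operatorname{Re}z>0$ and continuous at $z=0$. It vanishes for large real $z$. So $T_i$ is skew-symmetric for our $k$ as well.

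From \eqref{alg} we get $Lh_0=Nh_0$, $[L,D_i^*]=2D_i^*$ and $[L,D_i]=-2D_i$. The operators $D_i^*=-h_0^{-1}T_ih_0$ commute. For $P\in\Pi_j$, $P(D^*)h_0=(2^jP+\text{lower order terms})h_0$. Thus the $\mathcal V_j$ are orthogonal eigenspaces of $L$, and their sum consists of all polynomials times $h_0$. This sum is dense: if $f$ is orthogonal to it, then the Fourier transform of $fh_0w$ is entire and has zero Taylor series.

The operators $D_i$ and $D_i^*$ map $\mathcal V_j$ into $\mathcal V_{j-1}$ and $\mathcal V_{j+1}$, and $\|D_if\|^2+\|D_i^*f\|^2\le2(2j+N)\|f\|^2$ on $\mathcal V_j$. By orthogonality, $\DD L^{-n/2}$ is bounded.

(b) The map $JP=P(D^*/\sqrt2)h_0$ is injective and $G$-equivariant, and $J(x_iP)=2^{-1/2}D_i^*JP$. Since $D_ih_0=0$ and $[D_i,D_j^*]=2[T_i,x_j]$, induction on the degree gives $J(T_iP)=2^{-1/2}D_iJP$. So $(P,Q)=\langle JP,JQ\rangle_{L^2(\mu)}/\|h_0\|_{L^2(\mu)}^2$ has the stated properties.

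The kernels $E_j$ are symmetric, $G$-invariant and homogeneous of degree $j$ in each variable. For $Q\in\Pi_{j-1}$ we have $(Q,T_iE_j(\cdot,y))=y_iQ(y)$, which means that $T_iE_j(\cdot,y)=y_iE_{j-1}(\cdot,y)$. By \eqref{alg},
\[
jE_j(x,y)+\sum_\al k_\al\big(E_j(x,y)-E_j(\sigma_\al x,y)\big)=\langle x,y\rangle E_{j-1}(x,y).
\]
Let $m_j$ be the supremum of $|E_j|$ on the product of the complex unit balls, and let $b\ge2\sum_\al|k_\al|$ be an integer. Then $m_j\le m_{j-1}/(j-b)$ for $j>b$, so $m_j\lesssim1/(j-b)!$. This proves convergence and the growth bound for complex $x,y$.

(c) Define $K_t$ by \eqref{mehler}, that is,
\[
K_t(x,y)=c_k^{-1}(\sinh2t)^{-N/2}e^{-\frac12(|x|^2+|y|^2)\coth2t}\,E(x,y/\sinh2t).
\]
Since $\coth2t>1/\sinh2t$, part (b) and Cauchy's estimates show that $K_t$ and its derivatives have Gaussian decay. The product rule gives \eqref{DK}.

Let $S_t$ be the operator with kernel $K_t$. By \eqref{DK}, the symmetry of $K_t$ and the skew-symmetry of $T_i$,
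\[
D_iS_t=e^{-2t}S_tD_i,\qquad D_i^*S_t=e^{2t}S_tD_i^* .
\]
Hence all $T_i$ annihilate the entire function $h_0^{-1}S_th_0$. Its homogeneous Taylor component of degree $j\ge1$ is then orthogonal to $\sum_ix_i\Pi_{j-1}=\Pi_j$, so it vanishes. Evaluation at $x=0$ gives
\[
S_th_0=\big((1+\coth2t)\sinh2t\big)^{-N/2}h_0=e^{-Nt}h_0 .
\]
By the second commutation relation, $S_t=e^{-t(2j+N)}$ on $\mathcal V_j$. Thus $S_t=e^{-tL}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} B.~Amri, \emph{Riesz transforms for Dunkl Hermite expansions}, arXiv:1201.1209.
\bibitem{AT} B.~Amri, H.~Tayari, \emph{The $L^p$-continuity of imaginary powers of the Dunkl harmonic oscillator}, Indian J. Pure Appl. Math. 46 (2015).
\bibitem{ADH} J.-Ph.~Anker, J.~Dziuba\'nski, A.~Hejna, \emph{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting}, J. Fourier Anal. Appl. 25 (2019).
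\bibitem{Be} D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).
\bibitem{BT} P.~Boggarapu, S.~Thangavelu, \emph{Mixed norm estimates for the Riesz transforms associated to Dunkl harmonic oscillators}, arXiv:1407.1644.
\bibitem{BHS} B.~Bongioanni, E.~Harboure, O.~Salinas, \emph{Classes of weights related to Schr\"odinger operators}, J. Math. Anal. Appl. 373 (2011).
\bibitem{Ca} R.W.~Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972).
\bibitem{CaSz} A.J.~Castro, T.Z.~Szarek, \emph{On fundamental harmonic analysis operators in certain Dunkl and Bessel settings}, arXiv:1304.2904.
\bibitem{CLWW} D.-C.~Chang, J.~Li, C.~Wen, L.~Wu, \emph{Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold}, arXiv:2609.14298.
\bibitem{CH} Y.~Chen, X.~Han, \emph{Sparse domination for singular integral operators and their commutators in Dunkl setting with applications}, arXiv:2505.18974.
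\bibitem{D1} C.F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989).
\bibitem{D2} C.F.~Dunkl, \emph{Integral kernels with reflection group invariance}, Canad. J. Math. 43 (1991).
\bibitem{DH} J.~Dziuba\'nski, A.~Hejna, \emph{Upper and lower bounds for the Dunkl heat kernel}, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{ES} P.~Etingof, E.~Stoica, \emph{Unitary representations of rational Cherednik algebras}, with an appendix by S.~Griffeth, arXiv:0901.4595.
\bibitem{GLWW} Q.~Guo, J.~Li, B.D.~Wick, L.~Wu, \emph{Two-weight inequalities for the Dunkl--Poisson integrals}, arXiv:2605.30766.
\bibitem{dJ} M.F.E.~de Jeu, \emph{The Dunkl transform}, Invent. Math. 113 (1993).
\bibitem{La} L.~Langen, \emph{Uniform bounds on the Dunkl kernel}, arXiv:2607.02176.
\bibitem{MW} B.~Muckenhoupt, R.L.~Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. 192 (1974).
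\bibitem{NS} A.~Nowak, K.~Stempak, \emph{Riesz transforms for the Dunkl harmonic oscillator}, Math. Z. 262 (2009); arXiv:0802.0474.
\bibitem{NSS} A.~Nowak, K.~Stempak, T.Z.~Szarek, \emph{On harmonic analysis operators in Laguerre--Dunkl and Laguerre-symmetrized settings}, SIGMA 12 (2016), 096; arXiv:1602.05369.
\bibitem{Pe} C.~P\'erez, \emph{Two weighted inequalities for potential and fractional type maximal operators}, Indiana Univ. Math. J. 43 (1994).
\bibitem{R1} M.~R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. 192 (1998).
\bibitem{R2} M.~R\"osler, \emph{Dunkl operators: theory and applications}, in Lecture Notes in Math. 1817, Springer, 2003.
\bibitem{RdJ} M.~R\"osler, M.~de Jeu, \emph{Asymptotic analysis for the Dunkl kernel}, J. Approx. Theory 119 (2002).
\bibitem{RRT} J.L.~Rubio de Francia, F.J.~Ruiz, J.L.~Torrea, \emph{Calder\'on--Zygmund theory for operator-valued kernels}, Adv. Math. 62 (1986).
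\bibitem{RT} F.J.~Ruiz, J.L.~Torrea, \emph{Vector-valued Calder\'on--Zygmund theory and Carleson measures on spaces of homogeneous nature}, Studia Math. 88 (1988).
\bibitem{ST} J.-O.~Str\"omberg, A.~Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.
\end{thebibliography}

\end{document}
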